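\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof: }}{\ $\Box$\medskip}

\newcommand{\mm}{\mathcal{M}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\rest}{\mathbin{\restriction}}
\newcommand{\ext}[1]{{}^\frown\langle #1\rangle}
\newcommand{\pcl}{\phi_{\rm cl}}
\newcommand{\pcol}{\phi_{\rm col}}

\begin{document}

\title{Martin's Axiom and Feferman's interpolation problem}
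\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The logic $L(Q_1)$ with the quantifier ``there are uncountably many'' is countably compact and axiomatizable, but it fails the Craig Interpolation Theorem. Feferman asked whether it has a countably compact extension with interpolation. We show that under Martin's Axiom $\MA$ the answer is no, so the existence of such an extension is not provable in ZFC. We construct two graphs, one with an uncountable clique and the other countably chromatic, which under $\MA$ satisfy the same sentences in every countably compact extension of $L(Q_1)$ closed under negation. The same holds with axiomatizability in place of compactness.
\end{abstract}

\section{Introduction}

The question behind this paper is whether the failure of interpolation in $L(Q_1)$ can be repaired without losing compactness. The logic $L(Q_1)$ extends first order logic by the quantifier ``there are uncountably many''. It is countably compact\footnote{A logic is \emph{countably compact} if a countable set of sentences has a model whenever all its finite subsets do.} and has a complete system of axioms \cite{Ke}, but it does not satisfy the Craig Interpolation Theorem (see \cite{BF,Va}). One may hope that the logic is merely too small and that the missing interpolants can be added.

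Earlier work gives some grounds for this hope. The $\Delta$-closure of $L(Q_1)$ is countably compact and satisfies a weak form of interpolation \cite{MSS}. The monadic fragment of $L(Q_1)$ has interpolation \cite{Ca}, and it is consistent that $L(Q_1)$ has the weak Beth property \cite{MeS}. Closest to our topic, Hodges and Shelah \cite{HS} proved that if $\kappa$ is strongly compact and there is a strongly compact cardinal above it, then the logic with the quantifier ``there are at least $\kappa$ many'' does have a countably compact extension with interpolation.

The negative results for $\aleph_1$ that we know of concern particular extensions, or extensions of a particular form. For instance, interpolation fails in stationary logic \cite{MaS}, and the Beth closure of $L(Q_1)$ is not contained in any logic generated by finitely many Lindstr\"om quantifiers \cite{HL}. Such results leave the following questions open. The first is Feferman's; see \cite{HS} and \cite[Question 1.1]{ShN}.
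\medskip

\noindent{\bf Question 1:} Does some countably compact logic extending $L(Q_1)$ satisfy the Interpolation Theorem?
\medskip

\noindent{\bf Question 2:} Does some axiomatizable logic extending $L(Q_1)$ satisfy the Interpolation Theorem?
\medskip

\noindent{\bf Question 3:} Is there at least a countably compact logic which contains an interpolant for every valid implication of $L(Q_1)$ itself?
\medskip

We prove that under $\MA$ all three answers are negative (Theorem~\ref{main}). A single implication of $L(Q_1)$ is a counterexample for all these logics at once. Hence a positive answer to Feferman's question cannot be proved in ZFC, nor from the hypothesis of Hodges and Shelah. For extensions of $L(Q_1)$ whose completeness theorem is provable in ZFC, we obtain the failure of interpolation in ZFC alone (Corollary~\ref{zfc}). We do not claim a negative answer to Question~1 in ZFC alone, and our counterexample does need a set-theoretic hypothesis (Example~\ref{sharp}).

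Our argument bears some resemblance to an idea of Shelah and V\"a\"an\"anen \cite{SV}. They let the elements of a model represent reals over a countable tree, and exploit the fact that an ultraproduct turns arbitrarily good finite approximations of a real into a representation of it. They use this to build compact logics without negation. We find an obstruction for compact logics with negation. Pairs of elements will represent reals, and each clopen set $b$ of reals will give a graph $\Gamma(b)$. A sentence which distinguishes the two extreme graphs must change its truth value when an arbitrarily small clopen set is added to a suitable $b$. By compactness, in some model it does so when an infinitely small set is added. But Martin's Axiom implies that such an addition does not change the isomorphism type of the graph.

Several ideas are borrowed. Obtaining an isomorphism from a nonstandard degree of similarity is Lindstr\"om's method \cite{Li}. Counting oscillations is due to Todor\v{c}evi\'c \cite{To2}. Our Theorem~\ref{avoid} is modelled on the oscillation lemma of Moore \cite{Mo}, and was suggested by the use of that lemma for tuples of a fixed finite length in \cite{PW}. Moore's proof relies on walks on the true ordinals. We have to work in ill-founded models, and so we use a different oscillation function and a different argument. The graphs are twisted by parities in the manner of \cite{CFI}, and Martin's Axiom is used to split a cocycle, as in Shelah's work on the Whitehead problem \cite{ShW}.
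\medskip

\noindent{\bf Notation:} The set of two-element subsets of $X$ is $[X]^2$, and $\sd$ is symmetric difference. The length of a finite or transfinite sequence $s$ is $\lh(s)$. The longest common initial segment of $s$ and $t$ is $s\sqcap t$. If $\gamma\ge\lh(s)$, then $s\rest\gamma=s$. In the lexicographic order of sequences, a proper initial segment precedes its extensions. ``Countable'' includes finite. $\MA$ says that for any $\aleph_1$ dense subsets of a ccc partial order there is a filter meeting all of them. It can be forced over any model of ZFC by a ccc partial order of size $2^{\aleph_1}$ \cite{ST}.

\section{Logics and interpolation}

We ask very little of a logic. In particular, we assume neither relativization, nor substitution, nor any L\"owenheim-Skolem property. Structures have one sort, so that we refute the weaker, single-sorted form of interpolation.

\begin{definition}
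As in \cite{SV}, a \emph{positive logic} assigns to each vocabulary a class of sentences, with a truth relation invariant under isomorphisms, renaming of symbols and expansions of structures. It contains first order logic and is closed under $\wedge,\vee,\exists,\forall$. A \emph{logic} is a positive logic closed under negation.

An \emph{interpolant} for $\phi\models\psi$ is a sentence $\theta$ in the common vocabulary of $\phi$ and $\psi$ such that $\phi\models\theta$ and $\theta\models\psi$. The \emph{Interpolation Theorem} holds for $L$ if every valid implication of $L$ has an interpolant in $L$.
\end{definition}

\begin{definition}\label{ax}
A logic $L$ extending $L(Q_1)$ is \emph{axiomatizable} if for each finite vocabulary its sentences are coded by a recursive set of natural numbers in such a way that negation, conjunction and the translation of $L(Q_1)$ into $L$ are computable, and the set of valid sentences is recursively enumerable.
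\end{definition}

Our counterexample is the uncountable version of the clique--colouring implication familiar from proof complexity \cite{Kr}.

\begin{example}\label{imp}
Let $E$ be a binary predicate, $C$ a unary predicate and $F$ a unary function symbol. Put
$$\begin{array}{ll}
\pcl: & Q_1x\,C(x)\wedge\forall x\forall y((C(x)\wedge C(y)\wedge x\ne y)\to E(x,y)),\\[2pt]
\pcol: & \neg Q_1y\exists x(F(x)=y)\wedge\forall x\forall y(E(x,y)\to F(x)\ne F(y)).
\end{array}$$
By the pigeonhole principle, $\pcl\models\neg\pcol$. An interpolant has vocabulary $\{E\}$. It is true in every graph with an uncountable clique, and false in every countably chromatic graph, that is, every graph which is a countable union of independent sets.
\end{example}

\section{An oscillation function}\label{oscsec}

Fix one-one functions $e_\alpha:\alpha\to\omega\setminus\{0\}$, $\alpha<\omega_1$, such that for $\alpha<\beta$ the functions $e_\alpha$ and $e_\beta\rest\alpha$ differ at only finitely many places. They exist in ZFC, by the usual construction of an Aronszajn tree \cite[Chapter II, proof of Theorem 5.9]{Ku}. Let
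$$X=\{e_\alpha\ext{0}:\alpha<\omega_1\},$$
and let $T$ be the set of all initial segments of members of $X$. All members of $T$ are one-one sequences. For each $\gamma<\omega_1$, only countably many of them have length $\le\gamma$. No member of $X$ is a proper initial segment of another, because $0$ occurs exactly at the last place.

For a one-one sequence $t$ of natural numbers and $j<\omega$, let $t[j]$ be the finite sequence which remains when all entries greater than $j$ are deleted from $t$. Thus $(t[j])[i]=t[i]$ for $i\le j$. For $s,t\in T$ put
$$\sigma_j(s,t)=\left\{\begin{array}{rl}
1&\mbox{if $s[j]$ lexicographically precedes $t[j]$,}\\
0&\mbox{if $s[j]=t[j]$,}\\
-1&\mbox{otherwise.}
\end{array}\right.$$
If $\sigma_j(s,t)\ne0$, then $\sigma_{j+1}(s,t)\ne0$. If $s\ne t$, then $\sigma_j(s,t)$ is eventually constant and nonzero. Indeed, let $\delta=\lh(s\sqcap t)$. As soon as $j$ is at least as large as those of $s(\delta),t(\delta)$ that are defined, $s[j]$ and $t[j]$ compare in the same way as $s$ and $t$.

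\begin{definition}
For $s,t\in T$, the \emph{oscillation} of $s$ and $t$ is the natural number
$$\osc(s,t)=|\{j<\omega:\sigma_j(s,t)\cdot\sigma_{j+1}(s,t)=-1\}|.$$
For distinct $x,y\in X$, let $\delta=\lh(x\sqcap y)$, $u=x(\delta)$, $v=y(\delta)$ and $k=\max\{u,v\}$. The \emph{type} $\tp(x,y)$ is a natural number coding $(u,v,x[k],y[k])$.
\end{definition}

Note that $\osc(s,t)=\osc(t,s)$. The important feature of the next lemma is that it is a first order statement about four points.

\begin{lemma}[Addition Lemma]\label{add}
Suppose $x\ne y$ and $x'\ne y'$ are in $X$ and $\tp(x,y)=\tp(x',y')$. Let $z=x\sqcap y$ and $z'=x'\sqcap y'$. Then:
\begin{enumerate}
\item $x\ne y'$, $x'\ne y$, and $x\sqcap y'=x'\sqcap y=z\sqcap z'$.
\item If $z=z'$, then $\osc(x,y')=\osc(x,y)$.
\item If $z\ne z'$, then $\{\osc(x,y'),\osc(x',y)\}=\{q,q+1\}$, where $q=\osc(x,y)+\osc(z,z')$.
\end{enumerate}
\end{lemma}

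\begin{proof}
Let $u,v,k$ come from the common type. So $u\ne v$, and $x,y,x',y'$ begin with
$$z\ext{u},\quad z\ext{v},\quad z'\ext{u},\quad z'\ext{v},$$
respectively. The sequence $z[k]$ is the part of $x[k]$ before the entry $u$, and $z'[k]$ is obtained from $x'[k]$ in the same way. Hence $z[k]=z'[k]$. We use the following observation.
\begin{itemize}
\item[$(*)$] Suppose $w\ne w'$ are one-one sequences with $w[k]=w'[k]$, and $c,c'\le k$. Then $w\ext{c}$ and $w'\ext{c'}$ have different entries at the place $\lh(w\sqcap w')$, and they compare lexicographically as $w$ and $w'$ do.
\end{itemize}
This is clear if neither of $w,w'$ is an initial segment of the other. If $w$ is an initial segment of $w'$, then the next entry of $w'$ is greater than $k$, because $w[k]=w'[k]$. So it is greater than $c$, as required. The remaining case is symmetric.

Part 1 follows from $u\ne v$ if $z=z'$, and from $(*)$ if $z\ne z'$. For the other parts we compute the signs. If $j\le k$, then $x[j]=x'[j]$ and $y[j]=y'[j]$, whence
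\begin{equation}\label{low}
\sigma_j(x,y')=\sigma_j(x',y)=\sigma_j(x,y).
\end{equation}
If $j\ge k$, then $x[j],y[j],x'[j],y'[j]$ begin with
$$z[j]\ext{u},\quad z[j]\ext{v},\quad z'[j]\ext{u},\quad z'[j]\ext{v},$$
respectively. Let $\varepsilon$ be the sign of $v-u$. For all $j\ge k$ we have $\sigma_j(x,y)=\varepsilon$ and, using $(*)$ for the second line,
\begin{eqnarray}
\sigma_j(x,y')=\sigma_j(x',y)=\varepsilon&&\mbox{if }z[j]=z'[j],\label{mid}\\
\sigma_j(x,y')=-\sigma_j(x',y)=\sigma_j(z,z')&&\mbox{if }z[j]\ne z'[j].\label{high}
\end{eqnarray}
If $z=z'$, then $\sigma_j(x,y')=\sigma_j(x,y)$ for all $j$, and part 2 follows.

Suppose $z\ne z'$, and let $l$ be least with $z[l]\ne z'[l]$. Then $l>k$. Consider the two sequences $\langle\sigma_j(x,y'):j<\omega\rangle$ and $\langle\sigma_j(x',y):j<\omega\rangle$. By (\ref{low}), each changes sign $\osc(x,y)$ times on the interval $[0,k]$. By (\ref{mid}), both are equal to $\varepsilon$ on $[k,l-1]$. By (\ref{high}), each changes sign $\osc(z,z')$ times on $[l,\omega)$, and at $l$ they have opposite nonzero values. Hence exactly one of them changes sign between $l-1$ and $l$. This proves part 3.
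\end{proof}

\section{A class of graphs}

We first describe one model, and then list in a single sentence of $L(Q_1)$ the properties of it that we need.

\begin{example}\label{can}
Let $X$ and $T$ be as in Section~\ref{oscsec}. Call $\{x,y\},\{x',y'\}\in[X]^2$ \emph{$j$-equivalent} if
$$\{x[j],y[j]\}=\{x'[j],y'[j]\}\quad\mbox{and}\quad\osc(x,y)\equiv\osc(x',y')\pmod{2^j}.$$
There are finitely many $j$-classes, and $(j+1)$-equivalence refines $j$-equivalence. So the classes form a finitely branching tree, and each pair represents a branch of it, that is, a real. Distinct pairs represent distinct reals, since on any finite subset of $X$ the map $x\mapsto x[j]$ is one-one for large $j$.

Let $B$ consist of the sets $g\subseteq[X]^2$ which are unions of $j$-classes for some $j$. This is a countable field of sets. For $g\in B$ and $y\in X$, let $\mu(g,y)$ be a natural number coding $y[j]$, where $j$ is least such that $g$ is a union of $j$-classes.

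The \emph{canonical model} $\cc$ has as its universe the disjoint union of $O=\omega_1$, $N=\omega$, $T$ and $B$. It has predicates for these four sets and for $X$, the orders of $O$ and $N$, the constants $0,1\in N$, the relation ``$\{x,y\}\in g$'', and the graphs of the operations $+,\lh,\rest,\sqcap,\osc,\tp,\mu$. Its finite vocabulary is denoted by $\tau$.
\end{example}

\begin{definition}
Let $\Theta$ be the $L(Q_1)$-sentence of vocabulary $\tau$ which says the following.
\begin{description}
\item[$(\Theta1)$] $X\subseteq T$ is uncountable, and $N$ and $B$ are countable. The set $O$ is linearly ordered, and each of its elements has only countably many predecessors.
\item[$(\Theta2)$] $\lh:T\to O$, ${\rest}:T\times O\to T$ and ${\sqcap}:T\times T\to T$ are functions. For $\gamma\in O$, the set $T_\gamma=\{t\in T:\lh(t)\le\gamma\}$ is countable and contains $t\rest\gamma$ for every $t\in T$. Moreover $t\sqcap t=t$, and
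$$\lh(s\sqcap t)\ge\gamma\iff\lh(s)\ge\gamma,\ \lh(t)\ge\gamma\mbox{ and }s\rest\gamma=t\rest\gamma.$$
\item[$(\Theta3)$] $(N,+,0)$ is a commutative monoid and $1\in N$. The set $N$ is linearly ordered with least element $0$, and $u+1$ is the immediate successor of $u$ for every $u\in N$.
\item[$(\Theta4)$] $\osc$ maps $T\times T$ into $N$, $\tp$ maps ordered pairs of distinct elements of $X$ into $N$, and the statement of Lemma~\ref{add} holds.
\item[$(\Theta5)$] The relation ``$\{x,y\}\in g$'' identifies $B$ with a field of subsets of $[X]^2$ which separates any two distinct elements of $[X]^2$.
\item[$(\Theta6)$] $\mu$ maps $B\times X$ into $N$. If $g\in B$, $x,y,y'\in X$, $x\notin\{y,y'\}$, $\mu(g,y)=\mu(g,y')$ and $\osc(x,y)=\osc(x,y')$, then
$$\{x,y\}\in g\iff\{x,y'\}\in g.$$
\end{description}
\end{definition}

We have $\cc\models\Theta$. Here $(\Theta4)$ is Lemma~\ref{add}, and $(\Theta6)$ holds because the two pairs are $j$-equivalent for the $j$ used in the definition of $\mu(g,\cdot)$. The other clauses are immediate from the construction.

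When an arbitrary model $\mm$ of $\Theta$ is under discussion, $O,T,X,N,B$ denote its predicates. The elements $0,1,1+1,\ldots$ form an initial segment of $N$, which we identify with $\omega$. Since $X$ is uncountable and covered by the countable sets $T_\gamma$, the order $O$ is uncountable. By $(\Theta1)$, every countable subset of $O$ has a strict upper bound and every uncountable subset is cofinal. It follows that $|O|=|X|=\aleph_1$. Neither $O$ nor $N$ need be well-ordered.

\begin{definition}
Suppose $\mm\models\Theta$ and $b\in B$. The graph $\Gamma^{\mm}(b)$ has vertex set $X\times B$. The vertices $(x,g)$ and $(y,h)$ are adjacent if and only if
$$x\ne y\quad\mbox{and}\quad\{x,y\}\in g\sd h\sd b.$$
We put $G_0=\Gamma^{\cc}(\emptyset)$ and $G_1=\Gamma^{\cc}([X]^2)$.
\end{definition}

All these graphs have cardinality $\aleph_1$. Each of the countably many sets $X\times\{g\}$ is independent in $G_0$ and is a clique in $G_1$. Thus $G_0$ is countably chromatic and $G_1$ has an uncountable clique.

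\section{Thin sets}

In this section we work in ZFC with a fixed model $\mm$ of $\Theta$.

\begin{definition}
Suppose $d\in B$ and $m\in N$. We call $d$ \emph{$m$-sparse} if there are no $x,y,x',y'\in X$ and $r\in N$ such that
$$\{x,y\},\{x',y'\}\in d,\quad 0<r\le m,\quad\osc(x',y')=\osc(x,y)+r.$$
We call $d$ \emph{thin} if it is $m$-sparse for all $m\in\omega$.
\end{definition}

Being $m$-sparse is a first order property of $d$ and $m$. If $d$ is $m$-sparse for some $m\in N\setminus\omega$, then $d$ is thin.

For $0<n<\omega$ we write members of $X^n$ as $a=(a_0,\ldots,a_{n-1})$. A family $\A\subseteq X^n$ is \emph{disjoint} if its members are one-one and have pairwise disjoint ranges. The family in the next theorem need not be definable in $\mm$.

\begin{theorem}\label{avoid}
Suppose $d\in B$ is thin and $\A\subseteq X^n$ is uncountable and disjoint. Suppose $I\subseteq n\times n$ contains the diagonal, and for each $(i,j)\in I$ the map $a\mapsto a_i\sqcap a_j$ is one-one on $\A$. Then there are distinct $a,c\in\A$ such that $\{a_i,c_j\}\notin d$ for all $(i,j)\in I$.
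\end{theorem}

\begin{proof}
We shall find finitely many pairs $(a,c)$ on which each of the values $\osc(a_i,c_j)$ is binomially distributed, and then count.

For $l<\omega$, an \emph{$l$-system} consists of a pair $(a^s,c^s)$ of distinct members of $\A$ for each $s\in\{0,1\}^l$, together with elements $z_{ij}\in T$, $q_{ij}\in N$ and a function $r_{ij}:\{0,1\}^l\to\{0,\ldots,l\}$ for each $(i,j)\in I$. We require that for all $s$ and all $(i,j)\in I$:
\begin{description}
\item[(a)] $a^s_i\sqcap c^s_j=z_{ij}$.
\item[(b)] $\osc(a^s_i,c^s_j)=q_{ij}+r_{ij}(s)$.
\item[(c)] $r_{ij}$ takes each value $k\le l$ exactly $\binom lk$ times.
\end{description}
The system is \emph{above} $\gamma\in O$ if $\lh(z_{ij})\ge\gamma$ for all $(i,j)\in I$. Note that $a^s_i\ne c^s_j$, because $\A$ is disjoint.
\medskip

\noindent{\bf Claim:} For all $l<\omega$ and all $\gamma\in O$ there is an $l$-system above $\gamma$.
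\medskip

The proof is by induction on $l$, simultaneously for all $\gamma$. Let $l=0$. Since $T_\gamma$ is countable, all but countably many $a\in\A$ satisfy $\lh(a_i\sqcap a_j)\ge\gamma$ for all $(i,j)\in I$. Among these there are distinct $a$ and $c$ with $a_j\rest\gamma=c_j\rest\gamma$ for all $j<n$, again because $T_\gamma$ is countable. Let $(i,j)\in I$. By $(\Theta2)$, both $a_i$ and $c_j$ have length $\ge\gamma$, and
$$a_i\rest\gamma=a_j\rest\gamma=c_j\rest\gamma.$$
Hence $\lh(a_i\sqcap c_j)\ge\gamma$. The pair $(a,c)$, with $z_{ij}=a_i\sqcap c_j$, $q_{ij}=\osc(a_i,c_j)$ and $r_{ij}=0$, is a $0$-system above $\gamma$.

Assume the Claim for $l$, and let $\gamma$ be given. By recursion on $\xi<\omega_1$, choose $\gamma_\xi\ge\gamma$ in $O$ and an $l$-system above $\gamma_\xi$, taking $\gamma_\xi$ greater than the lengths of all the elements $z_{ij}$ of the earlier systems. This is possible because countable subsets of $O$ are strictly bounded. Associate with each system the values
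$$\tp(a^s_i,c^s_j)\in N\quad\mbox{and}\quad z_{ij}\rest\gamma\in T_\gamma\qquad(s\in\{0,1\}^l,\ (i,j)\in I).$$
There are only countably many possibilities for this finite array, so two of our systems have the same array. We mark the components of the second by primes. By construction $z_{ij}\ne z'_{ij}$, and by $(\Theta2)$ we have $\lh(z_{ij}\sqcap z'_{ij})\ge\gamma$.

Define the pairs of a new system by exchanging partners:
$$s\ext{0}\mapsto(a^s,c'^{\,s}),\qquad s\ext{1}\mapsto(a'^{\,s},c^s).$$
For $(i,j)\in I$, apply $(\Theta4)$ to $(x,y)=(a^s_i,c^s_j)$ and $(x',y')=(a'^{\,s}_i,c'^{\,s}_j)$. Part 1 of Lemma~\ref{add}, with $(i,j)=(0,0)$, shows that the two members of each new pair are distinct. It also gives (a), with $z_{ij}\sqcap z'_{ij}$ in place of $z_{ij}$. Put $q^*_{ij}=q_{ij}+\osc(z_{ij},z'_{ij})$. By part 3, the values $\osc(a^s_i,c'^{\,s}_j)$ and $\osc(a'^{\,s}_i,c^s_j)$ are, in some order,
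$$q^*_{ij}+r_{ij}(s)\quad\mbox{and}\quad q^*_{ij}+r_{ij}(s)+1.$$
Let $r^*_{ij}(s\ext{0})$ and $r^*_{ij}(s\ext{1})$ be $r_{ij}(s)$ and $r_{ij}(s)+1$ in the corresponding order. Then (b) holds, and (c) holds because $\binom lk+\binom l{k-1}=\binom{l+1}k$. The Claim is proved.
\medskip

Since $2^{-l}\binom l{\lfloor l/2\rfloor}\to0$, we can fix $l$ with
$$n^2\binom l{\lfloor l/2\rfloor}<2^l.$$
Take an $l$-system. For $(i,j)\in I$, let $S_{ij}$ be the set of $s$ such that $\{a^s_i,c^s_j\}\in d$. The function $r_{ij}$ is constant on $S_{ij}$. For otherwise, by (b), the oscillations of two pairs in $d$ would differ by a positive element of $\omega$, although $d$ is thin. So (c) gives $|S_{ij}|\le\binom l{\lfloor l/2\rfloor}$. By the choice of $l$, some $s$ lies in none of the sets $S_{ij}$. Then $a^s$ and $c^s$ are as required.
\end{proof}

In $\cc$, the case $n=1$ of the Claim shows that the values of $\osc$ on any uncountable subset of $X$ include arbitrarily long intervals. So $\osc$ also yields Todor\v{c}evi\'c's relation $\omega_1\not\to[\omega_1]^2_\omega$ \cite{To1}. What matters for us is that the Claim holds in every model of $\Theta$.

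\section{The Isomorphism Theorem}

We now come to our only direct use of Martin's Axiom.

\begin{theorem}[Isomorphism Theorem]\label{iso}
Assume $\MA$. Suppose $\mm\models\Theta$, $b,d\in B$, and $d$ is thin. Then $\Gamma^{\mm}(b)\cong\Gamma^{\mm}(b\sd d)$.
\end{theorem}

\begin{proof}
Let $\mathbb P$ be the set of finite partial functions $p$ from $X$ to $B$ such that for all distinct $x,y\in\dom(p)$,
\begin{equation}\label{cond}
\{x,y\}\in d\ \Rightarrow\ \{x,y\}\in p(x)\sd p(y).
\end{equation}
We order $\mathbb P$ by extension. Finiteness is meant in the real sense.
\medskip

\noindent{\bf Claim 1:} For each $x\in X$, the set of $p\in\mathbb P$ with $x\in\dom(p)$ is dense.
\medskip

Suppose $x\notin\dom(p)$. The pairs $\{x,y\}$, $y\in\dom(p)$, are finitely many distinct elements of $[X]^2$. By $(\Theta5)$, there is $g\in B$ such that for all $y\in\dom(p)$ we have $\{x,y\}\in g$ if and only if $\{x,y\}\notin p(y)$. Then $p\cup\{(x,g)\}\in\mathbb P$.
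\medskip

\noindent{\bf Claim 2:} $\mathbb P$ is ccc.
\medskip

Let uncountably many conditions be given. As $B$ is countable, only countably many conditions have any given domain. By the $\Delta$-system lemma, we may assume that the domains are distinct and form a $\Delta$-system with root $R$, that the conditions agree on $R$, and that each domain has exactly $n>0$ elements outside $R$. Enumerating these elements gives an uncountable disjoint family $\A\subseteq X^n$. We write $p_a$ for the condition with domain $R\cup\{a_0,\ldots,a_{n-1}\}$.

The sets $B$ and $N$ are countable, and any function on an uncountable set is constant or one-one on an uncountable subset. So after shrinking $\A$ finitely many times we have:
\begin{description}
\item[(i)] For $i<n$, the value $p_a(a_i)=g_i$ does not depend on $a$.
\item[(ii)] For $j<n$ and $g\in\{d,g_0,\ldots,g_{n-1}\}$, the value $\mu(g,a_j)$ does not depend on $a$.
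\item[(iii)] For distinct $i,j<n$, the value $\tp(a_i,a_j)$ does not depend on $a$.
\item[(iv)] For $i,j<n$, the map $a\mapsto a_i\sqcap a_j$ is constant or one-one on $\A$.
\end{description}
Let $I$ be the set of $(i,j)$ for which the map in (iv) is one-one. It contains the diagonal, since $a_i\sqcap a_i=a_i$. Let $a,c\in\A$ be given by Theorem~\ref{avoid}. We show that the function $p_a\cup p_c$ belongs to $\mathbb P$.

Only the pairs $\{a_i,c_j\}$ have to be checked. Suppose $\{a_i,c_j\}\in d$. Then $(i,j)\notin I$, so $i\ne j$ and $a_i\sqcap a_j=c_i\sqcap c_j$. By (iii), we can apply $(\Theta4)$ to $(x,y)=(a_i,a_j)$ and $(x',y')=(c_i,c_j)$. Part 2 of Lemma~\ref{add} gives
$$\osc(a_i,c_j)=\osc(a_i,a_j).$$
By (ii) and $(\Theta6)$, each of the sets $d,g_i,g_j$ contains $\{a_i,c_j\}$ if and only if it contains $\{a_i,a_j\}$. In particular $\{a_i,a_j\}\in d$. As $p_a$ is a condition, $\{a_i,a_j\}\in g_i\sd g_j$. Therefore
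$$\{a_i,c_j\}\in g_i\sd g_j=p_a(a_i)\sd p_c(c_j).$$
This proves Claim 2.
\medskip

Since $|X|=\aleph_1$, by $\MA$ there is a filter meeting all the dense sets of Claim~1. Its union is a function $f:X\to B$ satisfying (\ref{cond}) for all distinct $x,y\in X$. Put $f'(x)=f(x)\cap d$. Then for all distinct $x,y\in X$,
\begin{equation}\label{split}
\{x,y\}\in d\iff\{x,y\}\in f'(x)\sd f'(y).
\end{equation}
The map $(x,g)\mapsto(x,g\sd f'(x))$ is a permutation of $X\times B$. For $x\ne y$, (\ref{split}) yields
$$\{x,y\}\in g\sd h\sd b\iff\{x,y\}\in(g\sd f'(x))\sd(h\sd f'(y))\sd(b\sd d).$$
So this permutation is an isomorphism from $\Gamma^{\mm}(b)$ onto $\Gamma^{\mm}(b\sd d)$.
\end{proof}

\section{No compact extension with interpolation}

In the canonical model one can pass from $G_0$ to $G_1$ in finitely many $m$-sparse steps, for any $m<\omega$. Together with Theorem~\ref{iso}, this turns any sentence separating the two graphs into a characterization of finiteness.

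\begin{proposition}\label{fin}
Assume $\MA$. Let $L$ be a positive logic extending $L(Q_1)$. Suppose $\theta_0$ and $\theta_1$ are $L$-sentences of vocabulary $\{E\}$ such that every graph of cardinality $\aleph_1$ satisfies exactly one of them, $G_0\models\theta_0$ and $G_1\models\theta_1$. Then there is an $L$-sentence $\Phi$, in a finite vocabulary containing a unary predicate $P$, such that
$$\{|P^{\mm}|:\mm\models\Phi\}=\{1,2,3,\ldots\}.$$
\end{proposition}

\begin{proof}
Add to $\tau$ constants $b,d,m$, a unary predicate $P$, binary predicates $E_0,E_1$ and a ternary predicate $\pi$. Let $\Phi$ be the conjunction of the following:
\begin{enumerate}
\item $\Theta$.
\item $b,d\in B$, $m\in N$, $d$ is $m$-sparse, and $P=\{u\in N:u\le m\}$.
\item $\pi$ is the graph of a bijection from $X\times B$ onto the universe, which carries the adjacency relation of $\Gamma(b)$ onto $E_0$ and that of $\Gamma(b\sd d)$ onto $E_1$.
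\item $\theta_0$ with $E$ renamed as $E_0$, and $\theta_1$ with $E$ renamed as $E_1$.
\end{enumerate}
Clauses 2 and 3 are first order, so $\Phi$ is a sentence of $L$.

Let $m<\omega$, and choose $j$ with $2^j>m$. In $\cc$, for $r\le2^j$, let $b_r$ be the set of $\{x,y\}\in[X]^2$ such that the remainder of $\osc(x,y)$ modulo $2^j$ is less than $r$. This is a union of $j$-classes, so $b_r\in B$. We have $\Gamma^{\cc}(b_0)=G_0$ and $\Gamma^{\cc}(b_{2^j})=G_1$. Hence for some $r<2^j$,
$$\Gamma^{\cc}(b_r)\models\theta_0\quad\mbox{and}\quad\Gamma^{\cc}(b_{r+1})\models\theta_1.$$
Put $b=b_r$ and $d=b_r\sd b_{r+1}$. All pairs in $d$ have oscillation congruent to $r$ modulo $2^j$, so $d$ is $m$-sparse. Both $X\times B$ and the universe of $\cc$ have cardinality $\aleph_1$. Let $\pi$ be any bijection between them, and define $P,E_0,E_1$ by clauses 2 and 3. We obtain a model of $\Phi$ in which $|P|=m+1$.

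Conversely, suppose $\mm\models\Phi$. Then $0\in P^{\mm}$. If $P^{\mm}$ is infinite, then $m\notin\omega$, so $d$ is thin. By Theorem~\ref{iso}, $\Gamma^{\mm}(b)\cong\Gamma^{\mm}(b\sd d)$. By clauses 3 and 4, the graph $\Gamma^{\mm}(b)$ then satisfies both $\theta_0$ and $\theta_1$. As it has cardinality $\aleph_1$, this is a contradiction.
\end{proof}

\begin{theorem}\label{main}
Assume $\MA$. Let $L$ be a logic extending $L(Q_1)$ which is countably compact or axiomatizable. Then:
\begin{enumerate}
\item $G_0$ and $G_1$ satisfy the same sentences of $L$.
\item The implication $\pcl\models\neg\pcol$ of $L(Q_1)$ has no interpolant in $L$. In particular, $L$ does not satisfy the Interpolation Theorem.
\item Robinson's Consistency Lemma fails for $L$: some complete $L$-theory of vocabulary $\{E\}$ is consistent with each of $\pcl$ and $\pcol$, although $\pcl\wedge\pcol$ has no model.
\end{enumerate}
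\end{theorem}

\begin{proof}
Suppose part 1 fails. As $L$ is closed under negation, there is a sentence $\theta$ true in $G_1$ and false in $G_0$. Let $\Phi$ be given by Proposition~\ref{fin} for $\theta_0=\neg\theta$ and $\theta_1=\theta$.

The countable theory consisting of $\Phi$ and the first order sentences ``$P$ has at least $n$ elements'', $n<\omega$, has no model, while each of its finite subsets has one. So $L$ is not countably compact.

Let $R$ be a new binary predicate. For a first order sentence $\chi$ of vocabulary $\{R\}$, let $\chi^P$ be its relativization to $P$. Then $\Phi\to\chi^P$ is valid if and only if $\chi$ holds in all finite structures. By Trakhtenbrot's Theorem \cite{Tr}, the set of such $\chi$ is not recursively enumerable. So $L$ is not axiomatizable either. This contradiction proves part 1.

The graph $G_1$ expands to a model of $\pcl$, and $G_0$ to a model of $\pcol$. An interpolant would therefore be true in $G_1$ and false in $G_0$, which gives part~2. For part 3, take the common $L$-theory of $G_0$ and $G_1$.
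\end{proof}

\begin{corollary}
Under $\MA$, Questions 1, 2 and 3 have negative answers. If ZFC is consistent, it does not prove that $L(Q_1)$ has a countably compact extension, closed under negation, which satisfies the Interpolation Theorem. The same is true of ZFC together with the existence of two strongly compact cardinals.
\end{corollary}

\begin{proof}
A logic as in Question 3 extends $L(Q_1)$, since an interpolant for $\phi\models\phi$ is equivalent to $\phi$. So Theorem~\ref{main} applies to all three questions. The axiom $\MA$ can be forced by a partial order of size $2^{\aleph_1}$ \cite{ST}, and forcing of size less than $\kappa$ preserves the strong compactness of $\kappa$ \cite{LS}.
\end{proof}

The completeness theorems of $L(Q_1)$ and of stationary logic are theorems of ZFC. For every logic of this kind, Martin's Axiom can be eliminated.

\begin{corollary}\label{zfc}
Suppose we are given a parameter-free definition of $L$, algorithms for its syntax as in Definition~\ref{ax}, and an algorithm enumerating the ``derivable'' sentences of each finite vocabulary. Suppose ZFC proves that $L$ is a logic extending $L(Q_1)$, with this syntax, whose valid sentences are exactly the derivable ones. Then ZFC proves that $L$ does not satisfy the Interpolation Theorem.
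\end{corollary}

\begin{proof}
Provably in ZFC, the implication of Example~\ref{imp} has an interpolant in $L$ if and only if there is a sentence $\theta$ of vocabulary $\{E\}$ such that $\pcl\to\theta$ and $\theta\to\neg\pcol$ are derivable. The latter statement is arithmetical, so its truth value is unchanged by forcing. By Theorem~\ref{main}, it is false in a forcing extension satisfying $\MA$. Hence it is false.
\end{proof}

Theorem~\ref{main} also applies to individual quantifiers. The Magidor--Malitz quantifier \cite{MM} says of a definable graph that it has an uncountable clique. Its logic was already known to be incompact in certain forcing extensions \cite{AS}. Under $\MA$ the same happens to every quantifier between this one and ``the graph is not countably chromatic'':

\begin{corollary}
Assume $\MA$. Let $K$ be a class of graphs, closed under isomorphisms, which contains all graphs with an uncountable clique and no countably chromatic graph. Then the extension of $L(Q_1)$ by the Lindstr\"om quantifier of $K$ is neither countably compact nor axiomatizable.
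\end{corollary}

\begin{proof}
We have $G_1\in K$ and $G_0\notin K$.
\end{proof}

We close by noting that neither the set-theoretic hypothesis nor closure under negation can be omitted from Theorem~\ref{main}.

\begin{example}\label{sharp}
\begin{enumerate}
\item Under $\diamondsuit$, the Magidor--Malitz logic is countably compact \cite{MM}. It extends $L(Q_1)$, and its sentence ``there is an uncountable clique'' is an interpolant for $\pcl\models\neg\pcol$. Thus it is independent of ZFC whether this implication has an interpolant in some countably compact logic extending $L(Q_1)$.
\item The sentences obtained by prefixing existential second order quantifiers to $L(Q_1)$-sentences form, up to equivalence, the positive logic $\Sigma^1_1(L(Q_1))$. It inherits countable compactness from $L(Q_1)$. It also satisfies the Interpolation Theorem, since the symbols of $\phi$ which do not occur in $\psi$ can be quantified away.
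\end{enumerate}
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} U. Abraham and S. Shelah. A $\Delta^2_2$ well-order of the reals and incompactness of $L(Q^{MM})$. \emph{Ann. Pure Appl. Logic} 59 (1993), 1--32.

\bibitem{BF} J. Barwise and S. Feferman, editors. \emph{Model-Theoretic Logics}. Springer, 1985.

\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12 (1992), 389--410.

\bibitem{Ca} X. Caicedo. On extensions of $L_{\omega\omega}(Q_1)$. \emph{Notre Dame J. Formal Logic} 22 (1981), 85--93.

\bibitem{HL} L. Hella and K. Luosto. The Beth-closure of $L(Q_\alpha)$ is not finitely generated. \emph{J. Symbolic Logic} 57 (1992), 442--448.

\bibitem{HS} W. Hodges and S. Shelah. There are reasonably nice logics. \emph{J. Symbolic Logic} 56 (1991), 300--322.

\bibitem{Ke} H. J. Keisler. Logic with the quantifier ``there exist uncountably many''. \emph{Ann. Math. Logic} 1 (1970), 1--93.

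\bibitem{Kr} J. Kraj\'{\i}\v{c}ek. Interpolation theorems, lower bounds for proof systems, and independence results for bounded arithmetic. \emph{J. Symbolic Logic} 62 (1997), 457--486.

\bibitem{Ku} K. Kunen. \emph{Set Theory: An Introduction to Independence Proofs}. North-Holland, 1980.

\bibitem{LS} A. L\'evy and R. M. Solovay. Measurable cardinals and the continuum hypothesis. \emph{Israel J. Math.} 5 (1967), 234--248.

\bibitem{Li} P. Lindstr\"om. On extensions of elementary logic. \emph{Theoria} 35 (1969), 1--11.

\bibitem{MM} M. Magidor and J. Malitz. Compact extensions of $L(Q)$ (part 1a). \emph{Ann. Math. Logic} 11 (1977), 217--261.

\bibitem{MaS} J. A. Makowsky and S. Shelah. The theorems of Beth and Craig in abstract model theory II. Compact logics. \emph{Arch. Math. Logik Grundlag.} 21 (1981), 13--35.

\bibitem{MSS} J. A. Makowsky, S. Shelah and J. Stavi. $\Delta$-logics and generalized quantifiers. \emph{Ann. Math. Logic} 10 (1976), 155--192.

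\bibitem{MeS} A. H. Mekler and S. Shelah. Stationary logic and its friends I. \emph{Notre Dame J. Formal Logic} 26 (1985), 129--138.

\bibitem{Mo} J. T. Moore. A solution to the L space problem. \emph{J. Amer. Math. Soc.} 19 (2006), 717--736.

\bibitem{PW} Y. Peng and L. Wu. A Lindel\"of group with non-Lindel\"of square. \emph{Adv. Math.} 325 (2018), 215--242.

\bibitem{ShW} S. Shelah. Infinite abelian groups, Whitehead problem and some constructions. \emph{Israel J. Math.} 18 (1974), 243--256.

\bibitem{ShN} S. Shelah. Nice infinitary logics. \emph{J. Amer. Math. Soc.} 25 (2012), 395--427.

\bibitem{SV} S. Shelah and J. V\"a\"an\"anen. Positive logics. \emph{Arch. Math. Logic} 62 (2023), 207--223.

\bibitem{ST} R. M. Solovay and S. Tennenbaum. Iterated Cohen extensions and Souslin's problem. \emph{Ann. of Math.} 94 (1971), 201--245.

\bibitem{To1} S. Todor\v{c}evi\'c. Partitioning pairs of countable ordinals. \emph{Acta Math.} 159 (1987), 261--294.

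\bibitem{To2} S. Todor\v{c}evi\'c. \emph{Partition Problems in Topology}. Contemporary Mathematics 84, Amer. Math. Soc., 1989.

\bibitem{Tr} B. A. Trakhtenbrot. The impossibility of an algorithm for the decision problem for finite domains. \emph{Dokl. Akad. Nauk SSSR} 70 (1950), 569--572.

\bibitem{Va} J. V\"a\"an\"anen. Interpolation in model theory. arXiv:2507.19097, 2025.

\end{thebibliography}
\end{document}
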